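\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sha}{\mathcal{S}_0}
\newcommand{\Ssl}{\mathcal{S}_{\mathrm{sl}}}
\newcommand{\ssl}{s_p^{\mathrm{sl}}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sign}{sign}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}%
  \z@{\medskipamount}{-\fontdimen2\font}%
  {\normalfont\bfseries}}
\makeatother

\begin{document}

\title[A short proof of the two sided linear estimate]{A short proof of the two sided linear estimate for the dyadic shift, and a correction of its constant}
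\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Domelevo and Petermichl that the $L^p$ norms $h_p$ and $s_p$ of the Banach space valued Hilbert transform and of their dyadic shift are linearly comparable. We obtain $h_p\le s_p\le 2c_0^{-1}h_p$, where $c_0=8G/\pi^2$ and $G$ is Catalan's constant. The second inequality was originally stated without the factor $2$. We show that it is false in that form, even for real valued functions, and that it becomes true when the shift is restricted to every second generation.
\end{abstract}

\maketitle

\section{Introduction}

By the work of \textsc{Burkholder} \cite{Bur} and \textsc{Bourgain} \cite{Bou}, the Hilbert transform $\Hil$ is bounded on $L^p_X$, $1<p<\infty$, exactly when the Banach space $X$ is UMD; see \cite{HNVW} for background. Their proofs bound the norm $h_p$ of $\Hil$ and the UMD constant $m_p$ quadratically in terms of each other. For the even operator $\mathcal R_1^2-\mathcal R_2^2$ the relation is linear, by \textsc{Geiss}--\textsc{Montgomery-Smith}--\textsc{Saksman} \cite{GMS}. For $\Hil$ it is not: \textsc{Lorist}--\textsc{van Neerven} \cite{LvN} recently showed that both squares are needed.

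A dyadic operator that does follow $\Hil$ linearly was found by \textsc{Domelevo}--\textsc{Petermichl} \cite{DP22,DP23,DP}. It is the shift
\[
 \Sha: h_{I_\pm}\mapsto \pm h_{I_\mp},
\]
which exchanges the Haar functions of sibling intervals. With $s_p$ its norm on $L^p_X$, the main result of \cite{DP} is
\begin{equation}\label{eq:main}
 h_p\le s_p\le C\,h_p ,
\end{equation}
where $C$ depends neither on $X$ nor on $p$. We prove \eqref{eq:main} using finite sums and elementary Fourier analysis.

Our statement differs from the original in one respect. Theorem 2.2 of \cite{DP} asserts \eqref{eq:main} with $C=c_0^{-1}\approx1.347$, where $c_0=8G/\pi^2$. \emph{We do not obtain this value, because the assertion is false.} We prove \eqref{eq:main} with $C=2c_0^{-1}\approx2.694$, and we show that every admissible $C$ is at least $\pi/(2\log2)\approx2.266$. We do not determine the best $C$.

\paragraph{The sliced shift.}
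The operator $\Sha$ is the sum of two parts of equal norm, coming from the even and from the odd generations of parents $I$. Call the first part $\Ssl$. Such restrictions to every second generation appear in \textsc{Domelevo}--\textsc{Petermichl}--\textsc{Treil}--\textsc{Volberg} \cite{DPTV} and in \textsc{Fladung}--\textsc{Petermichl} \cite{FP}, from whom we take the word `sliced'. If two consecutive sign tosses are read as one random fourth root of unity, then $\Ssl$ becomes diagonal and the processes involved have no memory. For $\Ssl$ we obtain both estimates with exactly the constants $1$ and $c_0^{-1}$ of \cite{DP}.

\paragraph{The lower bound.}
\textsc{Petermichl} \cite{Pet} wrote the Hilbert transform as a multiple of an average of dyadic shifts. We average in the opposite direction: a multiple of $\Ssl$ is a finite average of rearranged copies of $\Hil$. This exact identity replaces Bourgain's modulation argument on a product of tori, on which \cite{DP22,DP} are based. From \cite{DP} we keep the use of duality and of square waves, which produce $c_0$. Random Haar systems are a known means of diagonalizing an operator in factorization theory; see \textsc{Speckhofer} \cite[Section 3]{Spe} and the references there. The repetition of a pattern inside each interval, which we need only to improve the constant, is the periodization used in \cite{KT,DPTV}.

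\paragraph{The upper bound.}
As in \cite{DP23,DP}, we run a planar random walk whose increments are turned through a right angle by $\Sha$, and we stop it at the unit circle. In those papers the walk is compared with Brownian motion, by means of It\^o's formula, two time scales, moment estimates and weak consistency. We make no such comparison. The binomial formula shows that the powers of the endpoint of the walk are almost eigenfunctions of $\Sha$ in scalar $L^2$. This one estimate identifies both the limiting operator and the limiting distribution.

\paragraph{The case $X=\R$.}
Along one branch of the dyadic tree, $\Sha$ maps disjointly supported Haar functions to nested ones. This gives $s_4>10/3$, whereas $c_0^{-1}h_4<3.27$. The calculation is in Section \ref{S:example}, where we also locate the step of \cite{DP} that fails. Conclusions that need \eqref{eq:main} only with some absolute constant are unaffected. These include the dyadic reduction in \cite{DP} and the remark in \cite{LvN} that the quadratic relations between $s_p$ and $m_p$ are sharp.

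\section{Definitions and main results}

Let $X$ be a real or complex Banach space, let $1<p<\infty$ and $1/p+1/q=1$. We write $(u,v)=\int u\bar v$ for scalar functions, and $\langle f,g\rangle=\int\langle f,g\rangle_{X,X^*}$ when $f$ has values in $X$ and $g$ in $X^*$. The shifts, Hilbert transforms and rearrangements below map real functions to real functions. They act on finite sums $\sum u_j\otimes x_j$, with $u_j$ real and $x_j\in X$, through the factors $u_j$. Complex numbers are needed in scalar calculations only.

The Hilbert transforms on $\R$ and on $\T=\R/2\pi\mathbb Z$ are
\[
 \Hil_\R f(x)=\mathrm{p.v.}\,\frac1\pi\int_\R\frac{f(t)}{x-t}\dd t,
 \qquad
 \Hil_\T f(x)=\mathrm{p.v.}\int_\T f(t)\cot\frac{x-t}{2}\,\frac{\mathrm dt}{2\pi},
\]
and $\T$ carries the measure $\mathrm dt/2\pi$. Both have the Fourier multiplier $-\ii\sign$. It is classical that their norms on $L^p_X$ coincide \cite{GMS,HNVW}; see also Remark \ref{R:line}. We denote this norm by $h_p$.

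Let $I_0=[0,1)$, and let $\D_k$ be the set of its dyadic subintervals of length $2^{-k}$. The left and right halves of an interval $I$ are $I_-$ and $I_+$, and
\[
 \varepsilon_I=\one_{I_+}-\one_{I_-},\qquad h_I=|I|^{-1/2}\varepsilon_I .
\]
For dyadic step functions on $I_0$ put $\mathcal S_If=(f,h_{I_+})h_{I_-}-(f,h_{I_-})h_{I_+}$ and
\[
 \Sha=\sum_{k\ge0}\ \sum_{I\in\D_k}\mathcal S_I,
 \qquad
 \Ssl=\sum_{k\ge0}\ \sum_{I\in\D_{2k}}\mathcal S_I .
\]
Both operators are contractions in scalar $L^2$, annihilate constants, and produce functions of mean zero. Their norms on $L^p_X(I_0)$ are $s_p$ and $\ssl$. By Lemma \ref{L:first} below, $s_p$ is also the norm of the shift on $\R$. We allow the norms to be infinite, so $X$ need not be assumed UMD.

\subsection{Results}
The first theorem contains \cite[Theorem 2.1]{DP}.

\begin{theorem}\label{T:upper}
For every $X$ and $p$ we have $h_p\le s_p$ and $h_p\le\ssl$.
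\end{theorem}

The second is the corrected form of \cite[Theorem 2.2]{DP}.

\begin{theorem}\label{T:lower}
Let $G=\sum_{j\ge0}(-1)^j(2j+1)^{-2}$ and $c_0=8G/\pi^2$. For every $X$ and $p$ we have
\[
 \ssl\le c_0^{-1}h_p\qquad\text{and}\qquad s_p\le 2c_0^{-1}h_p .
\]
\end{theorem}

The third shows that a correction is necessary.

\begin{theorem}\label{T:example}
Let $X=\R$ and $r=2^{1/p}$. Then
\begin{equation}\label{eq:example}
 s_p\ge\frac{2-r}{r(r-1)} .
\end{equation}
In particular $s_4>c_0^{-1}h_4$, and $\liminf_{p\to\infty}s_p/h_p\ge\pi/(2\log2)$.
\end{theorem}

\section{Tuning the filtration to fourth roots of unity}

Let $\Lambda=\{1,\ii,-1,-\ii\}$. The function $\zeta_I=\varepsilon_{I_+}+\ii\,\varepsilon_{I_-}$ takes each value in $\Lambda$ on exactly one quarter of $I$, and
\[
 \mathcal S_I\zeta_I=-\ii\,\zeta_I,\qquad \zeta_I^2=\varepsilon_I,\qquad \zeta_I^3=\overline{\zeta_I}.
\]
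For $k\ge1$ put $\zeta_k=\sum_{I\in\D_{2k-2}}\zeta_I$. As random variables on $I_0$, the $\zeta_k$ are independent and uniformly distributed in $\Lambda$. Let $V_n$ be the space of scalar functions of $\zeta_1,\dots,\zeta_n$. These are exactly the functions that are constant on each interval of $\D_{2n}$.

Since $1,z,z^2,z^3$ span the functions on $\Lambda$, the space $V_n$ is spanned by $1$ and the products
\begin{equation}\label{eq:span}
 a\,\zeta_k^m,\qquad 1\le k\le n,\quad m\in\{1,2,3\},\quad a\in V_{k-1}.
\end{equation}
For two such products, integration in the last variable gives
\begin{equation}\label{eq:orth}
 (a\zeta_k^m,\,a'\zeta_{k'}^{m'})=
 \begin{cases}(a,a')&\text{if }(k,m)=(k',m'),\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The coefficient $a$ is constant on each $I\in\D_{2k-2}$. For such $I$ we have $\Ssl\varepsilon_I=0$, because $I$ is not the child of an interval of even generation. Hence
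\begin{equation}\label{eq:eigen}
 \Sha(a\zeta_k)=-\ii\,a\zeta_k,\qquad
 \Ssl(a\zeta_k^m)=\lambda_m\,a\zeta_k^m,\quad
 (\lambda_1,\lambda_2,\lambda_3)=(-\ii,0,\ii).
\end{equation}

\section{First comparisons of norms}

\begin{lemma}\label{L:first}
We have $s_p\le2\ssl$. Moreover, the shift $\Sha^\R:h_{I_\pm}\mapsto\pm h_{I_\mp}$, where $I$ runs over all dyadic intervals of $\R$, has norm $s_p$ on $L^p_X(\R)$.
\end{lemma}

\begin{proof}
The operator $\Sha-\Ssl$ acts separately on the two halves of $I_0$, on each as a rescaled copy of $\Ssl$. Its norm is therefore $\ssl$, and the first claim follows.

The second claim is \cite[Theorem 4.1]{DP}; here is a proof. For large $N$, a given finite Haar sum on $\R$ involves only intervals strictly inside $[-2^N,0)$ or $[0,2^N)$. On each of these two pieces $\Sha^\R$ acts as a rescaled copy of $\Sha$, so $\|\Sha^\R\|\le s_p$. Conversely, $\Sha^\R h_J$ vanishes on $I_0$ whenever $J\supseteq I_0$. Thus $\Sha f=\one_{I_0}\Sha^\R f$ for step functions $f$ supported in $I_0$, and $s_p\le\|\Sha^\R\|$.
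\end{proof}

\begin{remark}\label{R:line}
We shall prove the upper bound for $\Hil_\T$ and the lower bound for $\Hil_\R$. To have both bounds for both operators, one needs only $\|\Hil_\R\|\le\|\Hil_\T\|$. This follows from Fatou's lemma: if $f\in C^1_c(\R)\otimes X$, then $\Hil_\T[f(L\,\cdot)](x/L)\to\Hil_\R f(x)$ as $L\to\infty$, since $\frac1{2L}\cot\frac t{2L}-\frac1t\to0$ locally uniformly.
\end{remark}

\section{Proof of the Upper Bound (Theorem \ref{T:upper})}

In this section $\mathcal S$ stands for either $\Sha$ or $\Ssl$.

\paragraph{The stopped walk.}
We first construct the almost eigenfunctions.

\begin{lemma}\label{L:walk}
There are $Z_n\in V_n$ with $|Z_n|\le2$ such that, as $n\to\infty$, we have $|Z_n|\to1$ in measure and $\|(\mathcal S+\ii)Z_n^m\|_2\to0$ for every integer $m\ge1$.
\end{lemma}

\begin{proof}
Fix $n$ and let $\delta=n^{-2/5}$. Define $Z_n=B_n$, where
\[
 B_0=0,\qquad B_k=B_{k-1}+\delta_k\zeta_k,\qquad \delta_k=\delta\,\one_{\{|B_{k-1}|<1\}} .
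\]
Then $B_{k-1},\delta_k\in V_{k-1}$ and $|B_k|\le1+\delta\le2$. On the set $\{|Z_n|<1\}$ the walk has not stopped, so all $\delta_k$ equal $\delta$ there. By \eqref{eq:orth},
\[
 n\delta^2\,\big|\{|Z_n|<1\}\big|\le\sum_{k=1}^n\|\delta_k\|_2^2=\|Z_n\|_2^2\le4 .
\]
Since $n\delta^2\to\infty$ and $\delta\to0$, we get $|Z_n|\to1$ in measure.

Now expand each difference $B_k^m-B_{k-1}^m$ by the binomial formula and sum over $k$:
\[
 Z_n^m=\sum_{k=1}^n mB_{k-1}^{m-1}\delta_k\,\zeta_k
      +\sum_{k=1}^n\binom m2B_{k-1}^{m-2}\delta_k^2\,\zeta_k^2+R,
 \qquad |R|\le3^m n\delta^3 .
\]
(For $m=1$ only the first sum is present.) By \eqref{eq:eigen}, the operator $\mathcal S+\ii$ annihilates the first sum. The terms of the second sum are bounded by $3^m\delta^2$, and they are orthogonal by \eqref{eq:orth}. As $\mathcal S+\ii$ has norm at most $2$ on $L^2$,
\[
 \|(\mathcal S+\ii)Z_n^m\|_2\le2\cdot3^m\big(\sqrt n\,\delta^2+n\delta^3\big)
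 =2\cdot3^m\big(n^{-3/10}+n^{-1/5}\big).\qedhere
\]
\end{proof}

\paragraph{Passing to the circle.}
Write $Z_n=|Z_n|e^{\ii\theta_n}$ with $\theta_n\in V_n$ real. We claim that for every trigonometric polynomial $f$,
\begin{equation}\label{eq:intertwine}
 \big\|\mathcal S(f\circ\theta_n)-(\Hil_\T f)\circ\theta_n\big\|_2\longrightarrow0 .
\end{equation}
For $f(\theta)=e^{\ii m\theta}$ with $m\ge1$ this follows from Lemma \ref{L:walk}, because $\|Z_n^m-e^{\ii m\theta_n}\|_2\to0$ by bounded convergence. Complex conjugation gives the case $m\le-1$, and for $m=0$ both terms vanish. By linearity \eqref{eq:intertwine} holds for all trigonometric polynomials, including those with values in $X$.

Since $\mathcal S(f\circ\theta_n)$ has mean zero, \eqref{eq:intertwine} also shows that $\int_0^1e^{\ii m\theta_n}\dd x\to0$ for $m\ne0$. Uniform approximation by trigonometric polynomials, as in Weyl's criterion, then gives
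\begin{equation}\label{eq:weyl}
 \int_0^1\psi\circ\theta_n\dd x\longrightarrow\int_\T\psi\,\frac{\mathrm d\theta}{2\pi}
 \qquad\text{for all }\psi\in C(\T).
\end{equation}

Let $f$ and $g$ be trigonometric polynomials with values in $X$ and $X^*$. We use in turn \eqref{eq:weyl}, \eqref{eq:intertwine}, H\"older's inequality and \eqref{eq:weyl} again:
\begin{align*}
 |\langle\Hil_\T f,g\rangle|
 &=\lim_n\big|\big\langle(\Hil_\T f)\circ\theta_n,\,g\circ\theta_n\big\rangle\big|
  =\lim_n\big|\big\langle\mathcal S(f\circ\theta_n),\,g\circ\theta_n\big\rangle\big|\\
 &\le\|\mathcal S\|_{L^p_X\to L^p_X}\,\lim_n\|f\circ\theta_n\|_{L^p_X}\|g\circ\theta_n\|_{L^q_{X^*}}\\
 &=\|\mathcal S\|_{L^p_X\to L^p_X}\,\|f\|_{L^p_X}\|g\|_{L^q_{X^*}} .
\end{align*}
Trigonometric polynomials are dense in $L^p_X(\T)$ and in $L^q_{X^*}(\T)$, and the second space is norming for the first. Theorem \ref{T:upper} follows.\qed

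\section{Proof of the Lower Bound (Theorem \ref{T:lower})}

\paragraph{Random copies of the tosses.}
In this section and the next, $\Hil=\Hil_\R$. Let $b$ be a positive multiple of $4$, and put
\[
 \varphi(x)=\ii^{\lfloor bx\rfloor}\,\one_{I_0}(x),\qquad \gamma_b=\ii\,(\Hil\varphi,\varphi).
\]
For an interval $J$ let $\varphi_J(x)=\varphi\big((x-\inf J)/|J|\big)$. The operator $\Hil$ is real and antisymmetric, so $\gamma_b$ is real. It also commutes with translations and positive dilations. Since $\varphi^2$ is real and $\varphi^3=\bar\varphi$, it follows that
\begin{equation}\label{eq:diagonal}
 (\Hil\varphi_J^m,\varphi_J^m)=\gamma_b\,\lambda_m\,|J|,\qquad m=1,2,3,
\end{equation}
with the same $\lambda_m$ as in \eqref{eq:eigen}. So the diagonal entries of $\Hil$ are those of $\gamma_b\Ssl$. We remove the other entries by averaging.

Fix $n$. For $1\le k\le n$ let $\mathcal B_k$ be the partition of $I_0$ into $b^{k-1}$ equal intervals. To all these intervals $J$ attach independent random variables $\omega_J$, uniformly distributed in $\Lambda$, and set
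\[
 \eta_k=\sum_{J\in\mathcal B_k}\omega_J\,\varphi_J .
\]
Consider a fixed $\omega$. On each $J\in\mathcal B_k$ the functions $\eta_1,\dots,\eta_{k-1}$ are constant, while $\eta_k$ takes each value in $\Lambda$ on a set of measure $|J|/4$. Therefore $(\eta_1,\dots,\eta_n)$ and $(\zeta_1,\dots,\zeta_n)$ have the same distribution on $I_0$. For $f=F(\zeta_1,\dots,\zeta_n)$, scalar or vector valued, define
\[
 U_\omega f=F(\eta_1,\dots,\eta_n)\ \text{ on }I_0,\qquad U_\omega f=0\ \text{ on }\R\setminus I_0 .
\]
Each $U_\omega$ preserves inner products and the norms of $L^p_X$ and $L^q_{X^*}$.

\begin{lemma}\label{L:average}
For all $f,g\in V_n$,
\[
 \E^\omega(\Hil U_\omega f,U_\omega g)=\gamma_b\,(\Ssl f,g).
\]
\end{lemma}

\begin{proof}
We may take each of $f,g$ to be either $1$ or one of the products \eqref{eq:span}. For a product,
\begin{equation}\label{eq:copy}
 U_\omega(a\zeta_k^m)=\sum_{J\in\mathcal B_k}a_J\,\omega_J^m\,\varphi_J^m ,
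\end{equation}
where $a_J$, the value of $U_\omega a$ on $J$, depends only on the $\omega_L$ with $|L|>|J|$. In particular \eqref{eq:copy} has expectation zero. The function $U_\omega1=\one_{I_0}$ is not random, and $(\Hil\one_{I_0},\one_{I_0})=0$. So both sides of the identity vanish if $f=1$ or $g=1$.

For $f=a\zeta_k^m$ and $g=a'\zeta_{k'}^{m'}$ the left hand side is
\[
 \sum_{J\in\mathcal B_k}\ \sum_{K\in\mathcal B_{k'}}
 \E^\omega\Big[a_J\,\overline{a'_K}\;\omega_J^m\,\omega_K^{-m'}\Big]\,(\Hil\varphi_J^m,\varphi_K^{m'}).
\]
Suppose $J\ne K$, say with $|J|\le|K|$. Then $\omega_J^m$ has mean zero and is independent of the other three factors, so the expectation vanishes. If $J=K$ and $m\ne m'$, it vanishes in the same way, because $\omega_J^{m-m'}$ has mean zero. The sum is thus zero unless $(k,m)=(k',m')$. In that case, by \eqref{eq:diagonal}, it equals
\[
 \gamma_b\lambda_m\,\E^\omega\sum_{J\in\mathcal B_k}a_J\overline{a'_J}\,|J|
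 =\gamma_b\lambda_m\,\E^\omega(U_\omega a,U_\omega a')=\gamma_b\lambda_m\,(a,a').
\]
In both cases the result is $\gamma_b(\Ssl f,g)$, by \eqref{eq:orth} and \eqref{eq:eigen}.
\end{proof}

\paragraph{The estimate in the dual form.}
Let $f$ and $g$ be functions of $\zeta_1,\dots,\zeta_n$ with values in $X$ and $X^*$. Lemma \ref{L:average} extends to them by linearity, and so
\[
 |\gamma_b|\,|\langle\Ssl f,g\rangle|
 \le\E^\omega|\langle\Hil U_\omega f,U_\omega g\rangle|
 \le h_p\,\|f\|_{L^p_X}\|g\|_{L^q_{X^*}} .
\]
Since $\Ssl f$ is again a function of $\zeta_1,\dots,\zeta_n$, such $g$ suffice to compute its norm. As $n$ is arbitrary, $|\gamma_b|\,\ssl\le h_p$. By Lemma \ref{L:constant} below, $\gamma_b\to c_0$ as $b\to\infty$. Hence $\ssl\le c_0^{-1}h_p$, and Lemma \ref{L:first} gives $s_p\le2c_0^{-1}h_p$. This proves Theorem \ref{T:lower}.\qed

\section{Evaluation of the constant}

\begin{lemma}\label{L:constant}
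We have $\gamma_b\to8G/\pi^2$ as $b\to\infty$.
\end{lemma}

\begin{proof}
Let $\widehat\varphi(\xi)=\int\varphi(x)e^{-2\pi\ii x\xi}\dd x$, and let $F_b(t)=\frac1b\big|\sum_{j=0}^{b-1}e^{2\pi\ii jt}\big|^2$ be the Fej\'er kernel of period $1$. Summing over the $b$ steps of $\varphi$, we find
\[
 b\,|\widehat\varphi(b\xi)|^2=F_b\big(\tfrac14-\xi\big)\,\frac{\sin^2\pi\xi}{\pi^2\xi^2}.
\]
By Plancherel's theorem and the periodicity of $F_b$,
\[
 \gamma_b=\int_\R\sign(\xi)\,b\,|\widehat\varphi(b\xi)|^2\dd\xi
 =\int_0^1F_b\big(\tfrac14-\xi\big)\,w(\xi)\dd\xi,
\]
where
\[
 w(\xi)=\frac{\sin^2\pi\xi}{\pi^2}\sum_{j\in\mathbb Z}\frac{\sign(\xi+j)}{(\xi+j)^2}
\]
is bounded and continuous on $(0,1)$. Fej\'er's theorem gives
\[
 \gamma_b\longrightarrow w\big(\tfrac14\big)=\frac8{\pi^2}\Big(1-\frac1{3^2}+\frac1{5^2}-\cdots\Big).\qedhere
\]
\end{proof}

\begin{remark}
If one only wants some absolute constant in \eqref{eq:main}, no limit is needed. For $b=4$ the maps $U_\omega$ just permute the intervals of $\D_{2n}$. With $\kappa_j=\int_j^{j+1}\Hil\one_{I_0}=\frac1\pi\int_j^{j+1}\log\frac x{x-1}\dd x$ one computes $\gamma_4=\frac12(3\kappa_1-\kappa_3)=\frac1\pi\log\frac{27}4$. This already gives $s_p\le3.3\,h_p$.
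\end{remark}

\section{Failure of the constant $c_0^{-1}$ for the full shift (Theorem \ref{T:example})}\label{S:example}

Let $X=\R$ and $r=2^{1/p}$. For $k\ge1$ the intervals $I_k=[0,2^{-k})$ and $J_k=[2^{-k},2^{1-k})$ are the left and right halves of $I_{k-1}$. Hence
\[
 \Sha\varepsilon_{J_k}=\varepsilon_{I_k}=\one_{J_{k+1}}-\one_{I_{k+1}} .
\]
Take $f=\sum_{k=1}^Nr^k\varepsilon_{J_k}$. The $J_k$ are disjoint and $r^{kp}|J_k|=1$, so $\|f\|_p^p=N$. On $J_{k+1}$ the function $\varepsilon_{I_j}$ equals $-1$ for $j<k$, equals $1$ for $j=k$, and vanishes for $j>k$. Thus, for $1\le k\le N$,
\[
 \Sha f=r^k\Big(1-\sum_{j=1}^{k-1}r^{-j}\Big)\quad\text{on }J_{k+1}.
\]
Since $r^{kp}|J_{k+1}|=1/2$, we obtain
\[
 s_p^p\ge\frac1{2N}\sum_{k=1}^N\Big|1-\sum_{j=1}^{k-1}r^{-j}\Big|^p
 \ \xrightarrow[N\to\infty]{}\ \frac12\Big|1-\frac1{r-1}\Big|^p=\Big(\frac{2-r}{r(r-1)}\Big)^p ,
\]
which is \eqref{eq:example}.

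By the theorem of \textsc{Pichorides} \cite{Pic}, $h_p=\cot\frac\pi{2p}$ for $X=\R$ and $p\ge2$. In particular $h_4=1+\sqrt2<2.42$. The right hand side of \eqref{eq:example} is decreasing in $r\in(1,2)$, and $2^{1/4}<6/5$. Since $c_0^{-1}=1.3468\ldots$, it follows that
\[
 s_4>\frac{10}3>1.35\cdot2.42>c_0^{-1}h_4 .
\]
As $p\to\infty$, the right hand side of \eqref{eq:example} is asymptotic to $p/\log2$, while $h_p\sim2p/\pi$. This proves Theorem \ref{T:example}.\qed

\begin{remark}
Let $\varepsilon_k^\pm=\sum_{I\in\D_{k-1}}\varepsilon_{I_\pm}$. The argument in \cite[Section 6]{DP} uses the rule
\[
 \Sha(a\,\varepsilon_k^\pm)=\pm a\,\varepsilon_k^\mp
\]
for coefficients $a$ that are constant on the intervals of $\D_k$. The rule is valid when $a$ takes equal values on siblings, but not in general. For $a=\one_{I_+}$ with $I\in\D_{k-1}$, we have $\Sha(a\varepsilon_k^+)=\varepsilon_{I_-}$, whereas $a\varepsilon_k^-=0$. The same rule enters the proof of the upper bound through \cite[Lemma 5.1]{DP}, although that bound is true as stated, by Theorem \ref{T:upper}. In \eqref{eq:eigen} the coefficient is constant on the parent interval, which is the reason for advancing two generations at a time.
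\end{remark}

\begin{thebibliography}{99}

\bibitem{Bou} J.~Bourgain.
{\em Some remarks on Banach spaces in which martingale difference sequences are unconditional},
Ark. Mat. 21(2): pp. 163--168, 1983.

\bibitem{Bur} D.~L.~Burkholder.
{\em A geometric condition that implies the existence of certain singular integrals of Banach-space-valued functions},
Conference on harmonic analysis in honor of Antoni Zygmund (Chicago, 1981), pp. 270--286, Wadsworth, 1983.

\bibitem{DP22} K.~Domelevo, S.~Petermichl.
{\em The dyadic and the continuous Hilbert transforms with values in Banach spaces},
arXiv:2212.00090, 2022.

\bibitem{DP23} K.~Domelevo, S.~Petermichl.
{\em The dyadic and the continuous Hilbert transforms with values in Banach spaces. Part 2},
arXiv:2303.12480, 2023.

\bibitem{DP} K.~Domelevo, S.~Petermichl.
{\em A two sided linear estimate and a dyadic reduction of the UMD conjecture},
arXiv:2604.11273, version of April 2026.

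\bibitem{DPTV} K.~Domelevo, S.~Petermichl, S.~Treil, A.~Volberg.
{\em The matrix $A_2$ conjecture fails, i.e. $3/2>1$},
arXiv:2402.06961, 2024.

\bibitem{FP} J.~Fladung, S.~Petermichl.
{\em The optimal bound $e$ in a dyadic version of Uchiyama's Lemma},
arXiv:2509.09491, 2025.

\bibitem{GMS} S.~Geiss, S.~Montgomery-Smith, E.~Saksman.
{\em On singular integral and martingale transforms},
Trans. Amer. Math. Soc. 362(2): pp. 553--575, 2010.

\bibitem{HNVW} T.~Hyt\"onen, J.~van~Neerven, M.~Veraar, L.~Weis.
{\em Analysis in Banach spaces. Vol. I. Martingales and Littlewood--Paley theory},
Springer, Cham, 2016.

\bibitem{KT} S.~Kakaroumpas, S.~Treil.
{\em ``Small step'' remodeling and counterexamples for weighted estimates with arbitrarily ``smooth'' weights},
Adv. Math. 376, 2021.

\bibitem{LvN} E.~Lorist, J.~van~Neerven.
{\em The bounds $\hbar_{p,X}\lesssim(\beta_{p,X})^2$ and $\beta_{p,X}\lesssim(\hbar_{p,X})^2$ are sharp},
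arXiv:2609.10444, 2026.

\bibitem{Pet} S.~Petermichl.
{\em Dyadic shifts and a logarithmic estimate for Hankel operators with matrix symbol},
C. R. Acad. Sci. Paris S\'er. I Math. 330(6): pp. 455--460, 2000.

\bibitem{Pic} S.~K.~Pichorides.
{\em On the best values of the constants in the theorems of M.~Riesz, Zygmund and Kolmogorov},
Studia Math. 44: pp. 165--179, 1972.

\bibitem{Spe} T.~Speckhofer.
{\em Dimension dependence of factorization problems: Haar system Hardy spaces},
arXiv:2407.05187, 2024.

\end{thebibliography}

\end{document}
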